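# A Cayley graph of polynomial growth with no finite orbit in its horofunction boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Following Karlsson's proposed approach to Gromov's theorem, Ron-George and Yadin conjectured that every Cayley graph of an infinite group of polynomial growth has a finite orbit in its horofunction boundary. We disprove this conjecture. We construct a Cayley graph of a virtually nilpotent group in which an infinite central subgroup acts freely on the boundary. We also prove that every virtually indicable group of subexponential growth has *some* Cayley graph with a finite orbit. So the existence of a finite orbit depends on the generating set, even under polynomial growth.

## 1. Introduction

Let $G$ be an infinite group with a finite symmetric generating set $S$, word length $|\cdot|$ and metric $d(x,y)=|x^{-1}y|$. Put $h_x(y)=d(x,y)-|x|$. The *horofunction boundary* $\partial(G,S)$ consists of the pointwise limits of sequences $h_{x_m}$ with $|x_m|\to\infty$. Limits along geodesic rays are *Busemann points*. The group acts by
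$$(g.h)(y)=h(g^{-1}y)-h(g^{-1}),$$
and $g.h_x=h_{gx}$.

A horofunction is unbounded and Lipschitz, and it restricts to a homomorphism on its stabiliser. Hence a finite orbit makes $G$ *virtually indicable*: some finite-index subgroup surjects onto $\mathbb Z$. Virtual indicability is the main step in Gromov's theorem on polynomial growth [Gro], and Karlsson [Kar] proposed obtaining it this way. The statement needed is the following.

**Conjecture** (Ron-George and Yadin [RY1, Conjecture 1.1], restated in [RY2]). *If $G$ has polynomial growth, then $\partial(G,S)$ contains a finite orbit for every $S$.*

### Previous results

- Walsh [Wal] proved the conjecture for nilpotent groups. The abelian case also follows from work of Develin [Dev].
- Tointon and Yadin [TY] proved it for groups of linear growth.
- Ron-George and Yadin [RY2] found a finite orbit for *some* Cayley graph of each virtually abelian group. For general virtually indicable groups they found one for a "Banach metric", which need not be a word metric.
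- Bodart and Tashiro [BT] disproved the conjecture of [TY] that polynomial growth forces countably many Busemann points. Their example is nilpotent, so it still has finite orbits by Walsh's theorem.
- Bodart, Ron-George and Yadin [BRY] showed that the set of all Busemann points is finite only for virtually cyclic groups.

### New results

**Theorem A.** *There are a virtually nilpotent group $G$, a finite symmetric generating set $S$, and a central element $z\in G$ of infinite order such that $\langle z\rangle$ acts freely on $\partial(G,S)$. In particular, $\partial(G,S)$ has no finite orbit.*

This disproves the conjecture. It also disproves [RY1, Conjecture 1.2], which predicts a finite orbit whenever the growth is at most $C\exp(Cr^\alpha)$ with $\alpha<1/2$. The conjecture becomes true, in greater generality, if one may choose the generators.

**Theorem B.** *A finitely generated infinite group of subexponential growth is virtually indicable if and only if one of its Cayley graphs has a finite orbit in its horofunction boundary. The orbit can be chosen to consist of Busemann points.*

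Theorem B applies to every finitely generated infinite virtually nilpotent group, including the group in Theorem A. That group is virtually nilpotent of class at most $201$. We have not optimised this number, and we do not settle the virtually $2$-step case.

### Method

The last step in proving Theorem A resembles the annihilator argument of [BRY]. The *annihilator* of an invariant set $X\subseteq\partial(G,S)$ is the subgroup on which every $h\in X$ vanishes. If $X$ is finite, its annihilator contains the commutator subgroup of a finite-index subgroup. In [BRY], a large annihilator is excluded by finding a local defect, translating it back to the identity, and passing to a limit.

Our argument applies to every nonempty invariant set. For each $n\geq1$, word length will have a defect distinguishing $x$ from $xz^n$ within bounded distance of *every* point of $G$. Such defects survive in every horofunction, so $z^n$ lies in no annihilator and in no stabiliser.

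The defects come from the Hilbert–Kamke problem on simultaneous power sums of degrees $1,\dots,K$. Polynomially many summands suffice for the circle method, whereas $2$-adic obstructions persist for exponentially many. This phenomenon is due to Arkhipov [Ark]. Sections 2–4 encode it in a nilpotent group, and Section 5 makes it visible in a word metric on a finite extension. Finite extensions have been used to constrain geodesics in [NS, BE, Bod].

## 2. A nilpotent group of moments

Fix
$$K=200,\qquad M=2^{50},\qquad s=K^3,\qquad J=4K+4,\qquad A=(J+1)+4sJ.$$
Then $A<2^{35}<M$.

Let $V=\mathbb R\times\mathbb C^K$, a real vector space of dimension $2K+1$ with coordinates indexed by $0,\dots,K$. For $x,p\in\mathbb C$ define
$$v(x)=(1,x,\dots,x^K),\qquad (\tau_p\mu)_j=\sum_{l=0}^j\binom jl p^{j-l}\mu_l .$$
The maps $\tau_p$ give a linear action of $\mathbb C$ on $V$, with $\tau_pv(x)=v(x+p)$. Write
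$$\|\mu\|=\max_j|\mu_j|,\qquad \|\mu\|_p=\|\tau_{-p}\mu\|.$$
An *atom* of *mass* $m$ at $x$ is a vector $m\,v(x)$, where $x\in\mathbb Z[i]$ and $m$ is an integer, of either sign, with $m\equiv1\pmod M$.

Let $V_{\mathbb Z}=\mathbb Z\times\mathbb Z[i]^K$. Give $V_{\mathbb Z}\times\mathbb Z[i]\times(\mathbb Z/M)^A$ the group law
$$(\mu,p,f)(\mu',p',f')=(\mu+\tau_p\mu',\;p+p',\;f+f').$$
This group is nilpotent of class at most $K+1$, because the $\tau_p$ are unitriangular. Let $\Lambda$ be the subgroup generated by
$$a_u=(0,u,0)\quad(u\in\{\pm1,\pm i\}),\qquad b_k=(v(0),0,e_k)\quad(1\le k\le A),$$
where $e_k$ is the $k$-th standard basis vector. We call the $a_u$ *moves*. We give $\Lambda$ the word metric of the moves and the $b_k^{\pm1}$.

By the formula for a $K$-th finite difference,
$$c:=\prod_{l=0}^K a_1^l\,b_1^{(-1)^{K-l}\binom Kl}\,a_1^{-l}=\bigl((0,\dots,0,K!),\,0,\,0\bigr).$$
This element is central in $\Lambda$ and has infinite order.

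An *ordered word* is a word
$$w=w_0\,b_1^{m_1}\,w_1\,b_2^{m_2}\cdots b_A^{m_A}\,w_A,$$
where $m_k\in\mathbb Z$ and each $w_k$ is a possibly empty word in the moves. It represents
$$\bar w=\Bigl(\sum_{k=1}^A m_kv(x_k),\ p,\ (m_k\bmod M)_k\Bigr),\tag{1}$$
where $x_k$ is the displacement of $w_0\cdots w_{k-1}$ and $p$ is the total displacement. Let $P\subseteq\Lambda$ be the set of elements represented by ordered words.

The following is the main technical statement. It is proved in Section 4.

**Proposition 2.1.** *For every $n\ge1$ there is a positive integer $C$ such that, for every $g\in\Lambda$, some ordered word $w$ satisfies*
$$\operatorname{length}(w)\le|g|+C,\qquad d(g,\bar w)\le C,\qquad \bar w\,c^n\notin P.$$

The last property will come from a $2$-adic obstruction. Let $\operatorname{ord}$ be the valuation of $\mathbb Z[i]$ at the prime $\pi=1+i$, with $\operatorname{ord}0=\infty$.

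**Lemma 2.2.** *Let $\mu$ be a sum of $A$ atoms, and suppose $\mu_K\ne0$. Then $\operatorname{ord}\mu_j<\operatorname{ord}(M\mu_K)$ for some $1\le j<K$.*

*Proof.* Put $D=K/2=100$, so that $M$ is a unit multiple of $\pi^D$. The integer polynomial
$$F(X)=\sum_{j=D}^{2D-1}\binom{2D-1}{j}X^j(1-X)^{2D-1-j}$$
has degree less than $K$ and is divisible by $X^D$. By the binomial theorem, $1-F$ is divisible by $(1-X)^D$. Since $\mathbb Z[i]/(\pi)=\mathbb F_2$, we get $F(y)\equiv0\pmod M$ when $\pi\mid y$, and $F(y)\equiv1\pmod M$ for all other $y\in\mathbb Z[i]$.

Write $\mu=\sum_k m_kv(x_k)$. Not all $x_k$ vanish, so $e=\min_k\operatorname{ord}x_k$ is finite. Put $y_k=x_k/\pi^e$, and let $u$ be the number of $k$ with $\pi\nmid y_k$. Then $1\le u\le A<M$, so
$$\sum_km_kF(y_k)\equiv u\not\equiv0\pmod M.$$
Hence $\operatorname{ord}\bigl(\sum_km_ky_k^j\bigr)<D$ for some $1\le j<K$. For this $j$,
$$\operatorname{ord}\mu_j<je+D\le Ke+D\le\operatorname{ord}(M\mu_K).\qquad\square$$

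## 3. Approximating moments by atoms

The only substantial outside result used for Theorem A is the asymptotic formula in the Hilbert–Kamke problem. We quote the version in [Woo, Theorem 1.1 and the remark following it], valid for $K\ge3$ and $s\ge K^2+K$. For $s$ of order at least $K^2\log K$ it goes back to [Ark]. Write $\mathrm e(t)=\exp(2\pi it)$, where $\pi$ now has its usual meaning.

**Theorem 3.1.** *For positive integers $y_1,\dots,y_K$, put $X=\max_jy_j^{1/j}$. As $\min_j y_j\to\infty$, the number of solutions in non-negative integers of*
$$t_1^j+\dots+t_s^j=y_j\qquad(1\le j\le K)\tag{2}$$
*is*
$$\Bigl(\mathfrak J(y_1/X,\dots,y_K/X^K)\,\mathfrak S(y)+o(1)\Bigr)X^{s-K(K+1)/2}.$$
*Here*
$$\mathfrak J(u)=\int_{\mathbb R^K}\Bigl(\int_0^1\mathrm e(\beta_1\gamma+\dots+\beta_K\gamma^K)\,d\gamma\Bigr)^s\mathrm e(-\beta\cdot u)\,d\beta,$$
$$\mathfrak S(y)=\sum_{\alpha\in(\mathbb Q/\mathbb Z)^K}\kappa_\alpha^s\,\mathrm e(-\alpha\cdot y),$$
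*and $\kappa_\alpha$ is the mean of the periodic function $t\mapsto\mathrm e(\alpha_1t+\dots+\alpha_Kt^K)$ on $\mathbb Z$. The integral and the series converge absolutely.*

We need solubility only in one box and one residue class, so no analysis of the local conditions is required.

**Lemma 3.2.** *There are $\eta\in\mathbb R^K$, $\varepsilon>0$, $r\in\mathbb Z^K$ and positive integers $q,n_0$ with the following property. If $n\ge n_0$, $y\in r+q\mathbb Z^K$ and $|y_j/n^j-\eta_j|\le\varepsilon$ for all $j$, then (2) has a solution in integers $0\le t_k\le n$.*

*Proof.* Choose $q$ with $\sum_{q\alpha\ne0}|\kappa_\alpha|^s\le\frac12$. The part of $\mathfrak S(y)$ with $q\alpha=0$ depends only on $y\bmod q$, and its mean is $\kappa_0^s=1$. Its real part is therefore at least $1$ on some class $r+q\mathbb Z^K$. On that class, the real number $\mathfrak S(y)$ is at least $\frac12$.

By Fourier inversion, $\mathfrak J$ is the continuous density of the random vector $(\sum_k\gamma_k^j)_{1\le j\le K}$, where $\gamma$ is uniform in $[0,1]^s$. Over the region $u_1<1$, the constraints $\gamma_k\le1$ follow from $\gamma_k\geq 0$. Rescaling $\gamma$, and using continuity, therefore gives
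$$\mathfrak J(\lambda u_1,\dots,\lambda^Ku_K)=\lambda^{s-K(K+1)/2}\,\mathfrak J(u)\qquad(\lambda\ge1,\ 0<\lambda u_1\le1).\tag{3}$$
The random vector lies in $(0,1)^K$ with positive probability. So there is a closed box $\{u:|u_j-\eta_j|\le\varepsilon\}\subset(0,1)^K$ on which $\mathfrak J\ge\delta$ for some $\delta>0$.

Suppose $u=(y_j/n^j)_j$ lies in this box. Then $y_1\le X<n$. Applying (3) with $\lambda=n/X$ shows that the value of $\mathfrak J$ in Theorem 3.1 is at least $\delta$. Thus (2) is soluble once $n$ is large, and every solution has $t_k\le y_1<n$. $\square$

Allowing masses and a bounded error removes the restrictions to a box and a residue class.

**Lemma 3.3.** *For every $B>0$ there is $B'$ with the following property. Let $n\ge0$ be an integer, and let $\theta_0,\dots,\theta_K$ be real numbers with $|\theta_j|\le B(n+1)^j$. Then there are integers $t_k\in[0,n]$ and $m_k\equiv1\pmod M$, for $1\le k\le2s$, such that $|m_k|\le B'$ and*
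$$\Bigl|\theta_j-\sum_{k=1}^{2s}m_kt_k^j\Bigr|\le B'\qquad(0\le j\le K).$$

*Proof.* If $n<\max(n_0,q,4q/\varepsilon)$, take all $t_k=0$ and $m_k=1$. Otherwise, fix a positive integer $m\equiv1\pmod M$, depending only on $B$, such that
$$(2^KB+2|\eta_j|+2)/m\le\varepsilon/2\qquad(1\le j\le K).$$
Choose $y,y'\in r+q\mathbb Z^K$ with
$$|y_j-\eta_jn^j|\le q,\qquad \Bigl|y'_j-y_j-\frac{\theta_j-2y_j}{m}\Bigr|\le q.$$
Then $|y_j/n^j-\eta_j|\le\varepsilon$ and $|y'_j/n^j-\eta_j|\le2q/n+\varepsilon/2\le\varepsilon$. By Lemma 3.2, each of $y,y'$ is the vector of power sums of $s$ integers in $[0,n]$.

Give mass $m$ to the integers representing $y'$, and mass $2-m$ to those representing $y$. Both masses are $1$ modulo $M$. For $j\ge1$ the error is $|\theta_j-my_j'-(2-m)y_j|\le mq$. For $j=0$ it is at most $B+2s$. $\square$

The next lemma carries a bounded error along an arbitrarily long segment, using boundedly many atoms of bounded mass.

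**Lemma 3.4.** *For every integer $N\ge1$ and every $B>0$ there is $B'$ with the following property. Let $p,p'\in N\mathbb Z[i]$ lie on a common horizontal or vertical line, and let $\xi\in V$ satisfy $\|\xi\|_p\le B$. Then there is a sum $\nu$ of $4s$ atoms such that $\|\xi-\nu\|_{p'}\le B'$. The atoms have masses of absolute value at most $B'$, and lie at points of $N\mathbb Z[i]$ within distance $N$ of the segment $[p,p']$.*

*Proof.* For $u\in\{\pm1,\pm i\}$, the similarity $x\mapsto(x-p')/(uN)$ induces a linear automorphism of $V$: apply $\tau_{-p'}$, then divide coordinate $j$ by $(uN)^j$. This changes the norms based at corresponding points by a factor of at most $N^K$. We may therefore assume that $N=1$, $p'=0$, and $p=n$ is a non-negative integer. Implied constants below are independent of $n$ and $\xi$.

We have $\xi=\tau_n\xi'$, where $\|\xi'\|=O(1)$ and $\xi'_0$ is real. Hence
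$$\xi_j=O\bigl((n+1)^j\bigr),\qquad \operatorname{Im}\xi_j=O\bigl((n+1)^{j-1}\bigr).$$

We first correct the imaginary parts. For real $t$ and $1\le j\le K$, the function $Q_j(t)=\operatorname{Im}(t+i)^j$ is a polynomial of degree exactly $j-1$. So $\Theta(Q_j)=\operatorname{Im}\xi_j$ defines a linear functional $\Theta$ on the real polynomials of degree less than $K$. Since $t^l$ is a fixed linear combination of $Q_1,\dots,Q_{l+1}$, we have
$$\theta_l:=\Theta(t^l)=O\bigl((n+1)^l\bigr)\qquad(0\le l<K).$$
Put $\theta_K=0$, apply Lemma 3.3, and let $\nu'=\sum_km_kv(t_k+i)$. Then
$$\operatorname{Im}(\xi-\nu')_j=\Theta(Q_j)-\sum_km_kQ_j(t_k)=O(1).$$

The masses are bounded, so $\operatorname{Re}(\xi-\nu')_j=O((n+1)^j)$. Apply Lemma 3.3 to these real parts. It gives a sum $\nu''$ of $2s$ atoms at integers in $[0,n]$. Subtracting $\nu''$ makes the real parts bounded and leaves the imaginary parts unchanged. Take $\nu=\nu'+\nu''$. $\square$

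Finally, we can move weight onto a sublattice without increasing its total. This uses the mean value property of holomorphic polynomials, and is the reason for working over $\mathbb Z[i]$.

**Lemma 3.5.** *For every integer $N\ge1$ there is $\rho$ such that each $v(x)$, $x\in\mathbb C$, is a convex combination of vectors $v(x')$ with $x'\in N\mathbb Z[i]$ and $|x'-x|\le\rho$.*

*Proof.* Let $\omega$ range over the $(2K+1)$-st roots of unity. The vectors $v(\omega)$ form a real basis of $V$, because a nonzero trigonometric polynomial of degree at most $K$ has at most $2K$ zeros on the circle. Their average is $v(0)$.

By continuity there is $\delta>0$ such that, whenever $|\omega'-\omega|\le\delta$ for each $\omega$, the vector $v(0)$ is a positive combination of the $v(\omega')$. Coordinate $0$ shows that the coefficients sum to $1$.

Put $\lambda=N/\delta$ and choose $x_\omega\in N\mathbb Z[i]$ within $N$ of $x+\lambda\omega$. Then $v(0)$ is a convex combination of the vectors $v((x_\omega-x)/\lambda)$. Multiply coordinate $j$ by $\lambda^j$ and apply $\tau_x$. This proves the lemma with $\rho=\lambda+N$. $\square$

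## 4. Proof of Proposition 2.1

Fix $n\geq1$ and put $N=M\,n\,K!$. Implied constants in this section depend on $N$ but not on $g$.

Let $g=(\mu,p,f)$. Choose a geodesic word for $g$, with $\alpha$ moves and $\beta$ other letters, so that $|g|=\alpha+\beta$. The moves trace a lattice path $\gamma$ of length $\alpha$ from $0$ to $p$. The vector $\mu$ is a sum of $\beta$ terms $\pm v(x)$, with each $x$ a vertex of $\gamma$.

**Step 1: reduce to boundedly many positions.** By Lemma 3.5,
$$\mu=\sum_x\lambda_xv(x),\qquad \lambda_x\in\mathbb R,\qquad\sum_x|\lambda_x|\le\beta,$$
where $x$ ranges over the points of $N\mathbb Z[i]$ within $\rho$ of a vertex of $\gamma$. Choose such a representation with smallest support.

The vectors in its support are linearly independent. Otherwise, take a nontrivial relation $\sum_x r_xv(x)=0$ on the support, with its sign chosen so that $\sum_x r_x\operatorname{sgn}\lambda_x\le0$. Some $r_x\operatorname{sgn}\lambda_x$ is then negative. Replace $\lambda_x$ by $\lambda_x+tr_x$, and increase $t$ from $0$ until a coefficient first vanishes. This shrinks the support without increasing $\sum_x|\lambda_x|$, a contradiction.

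So the support has at most $2K+1$ points. Assign to each a time at which $\gamma$ is within $\rho$ of it, and list the points in order of these times. Put $0$ at the start of the list, and at the end put a point of $N\mathbb Z[i]$ within $N$ of $p$. Join consecutive points by a horizontal and a vertical segment.

Repeating the last point if necessary, we obtain a polygonal path $p_0=0,p_1,\dots,p_J$ with vertices in $N\mathbb Z[i]$ and $J=4K+4$ axis-parallel, possibly degenerate, sides. Give coefficient zero to the added vertices. Then
$$\sum_{j=1}^J|p_j-p_{j-1}|\le\alpha+O(1),\qquad |p_J-p|\le N,$$
$$\mu=\sum_{j=0}^J\lambda_jv(p_j),\qquad\sum_{j=0}^J|\lambda_j|\le\beta.$$

**Step 2: round, and carry the error to the endpoint.** Choose integers $m_j\equiv1\pmod M$ with $|m_j-\lambda_j|\le M$. Put $\xi^{(0)}=(\lambda_0-m_0)v(p_0)$. For $j=1,\dots,J$, apply Lemma 3.4 to $\xi^{(j-1)}$ along $[p_{j-1},p_j]$ to obtain $\nu^{(j)}$, and put
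$$\xi^{(j)}=\xi^{(j-1)}-\nu^{(j)}+(\lambda_j-m_j)v(p_j).$$
We have $\|v(p_j)\|_{p_j}=1$, and $J$ is fixed. By induction, $\|\xi^{(j)}\|_{p_j}=O(1)$ and all masses in $\nu^{(j)}$ are $O(1)$. The vector
$$\mu':=\sum_{j=0}^Jm_jv(p_j)+\sum_{j=1}^J\nu^{(j)}=\mu-\xi^{(J)}$$
is a sum of exactly $(J+1)+4sJ=A$ atoms, all at points of $N\mathbb Z[i]$. The absolute values of their masses sum to at most $\beta+O(1)$. Also $\|\mu'-\mu\|_p=O(1)$, since $|p-p_J|\le N$.

**Step 3: form the word.** Follow the polygonal path, making a detour of length $O(1)$ to each atom of each $\nu^{(j)}$, and finish by going from $p_J$ to $p$. Number the $A$ atoms in the order in which they are visited. At the $k$-th atom, insert the power of $b_k$ whose exponent is its mass.

This gives an ordered word $w$ of length at most $\alpha+\beta+O(1)=|g|+O(1)$. It represents $\bar w=(\mu',p,\mathbf 1)$, where $\mathbf1=(1,\dots,1)$. Moreover,
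$$g^{-1}\bar w=\bigl(\tau_{-p}(\mu'-\mu),\,0,\,\mathbf1-f\bigr).$$
The first entry is a vector of norm $O(1)$ in the lattice $V_{\mathbb Z}$. So $g^{-1}\bar w$ lies in a finite subset of $\Lambda$ that does not depend on $g$, and $d(g,\bar w)=O(1)$.

**Step 4: apply the obstruction.** We have $\bar wc^n=(\mu'',p,\mathbf1)$, where $\mu''=\mu'+(0,\dots,0,nK!)$. Each of $\mu'_1,\dots,\mu'_K$ is divisible by $N=MnK!$. Hence $\operatorname{ord}\mu''_K=\operatorname{ord}(nK!)<\infty$, and
$$\operatorname{ord}\mu_j''\ge\operatorname{ord}N=\operatorname{ord}(M\mu''_K)\qquad(1\le j<K).$$
If $\bar wc^n$ were in $P$, then, since its last entry is $\mathbf1$, formula (1) would express $\mu''$ as a sum of $A$ atoms. This contradicts Lemma 2.2. $\square$

## 5. The Cayley graph

We now take two wreath products with finite cyclic groups. The first absorbs the additive constant in Proposition 2.1, which depends on $n$. The second lets word length detect ordered words.

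We allow the identity in generating sets, which does not change the metric. For an alphabet $T$, we write $T^*$ for the set of words in $T$.

### 5.1. From almost geodesic words to geodesic words

Let $U\subset\Lambda$ consist of the identity, the moves and the $b_k^{\pm1}$. Put $\ell=2A+1$ and
$$U_{2k+1}=\{1,a_1,a_{-1},a_i,a_{-i}\}\quad(0\le k\le A),\qquad U_{2k}=\{1,b_k,b_k^{-1}\}\quad(1\le k\le A).$$
Up to identity letters, the ordered words are exactly the words in $U_1^*\cdots U_\ell^*$.

Let $\Gamma=(\Lambda\times\Lambda)\rtimes\langle\sigma\rangle$, where the involution $\sigma$ exchanges the factors. Give $\Gamma$ the symmetric generating set $T=\{\sigma\}\cup(U\times U)$. Since $\sigma$ normalises $U\times U$,
$$|\sigma^\epsilon(g_1,g_2)|_T=\epsilon+\max(|g_1|,|g_2|)\qquad(\epsilon\in\{0,1\}).\tag{4}$$
Define symmetric subsets of $T$ by
$$T_0=\{\sigma\},\qquad T_j=U_j\times U\quad(1\le j\le\ell).$$
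Let $R\subseteq\Gamma$ be the set of elements that have a $T$-geodesic representative in $T_0^*T_1^*\cdots T_\ell^*$. It has two properties.

**(a)** If $\sigma^\epsilon(g_1,g_2)\in R$, then $g_1\in P$. This follows by reading first coordinates.

**(b)** If $g_1$ is represented by an ordered word of length at most $|g_2|$, then $\sigma^\epsilon(g_1,g_2)\in R$. Indeed, pad the ordered word with identity letters to length $|g_2|$, pair it letter by letter with a geodesic for $g_2$, and prefix $\sigma^\epsilon$. The result is geodesic by (4).

Put $\hat c=(c,c)$, which is central in $\Gamma$.

**Lemma 5.1.** *For every $n\ge1$ there is $r_n$ such that every ball of radius $r_n$ in $\Gamma$ contains an element $u$ with $u\in R$ and $u\hat c^{\,n}\notin R$.*

*Proof.* Take $C$ from Proposition 2.1. Let $\sigma^\epsilon(g_1,g_2)$ be the centre of the ball. After right multiplication by $\sigma$ if necessary, we may assume $|g_1|\le|g_2|$.

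If $|g_2|\ge C$, move $g_1$ by $\min(C,|g_1|)$ steps along a geodesic towards $1$. If $|g_2|<C$, replace $g_1$ by $1$ and $g_2$ by any element of length $C$. In either case we have moved by at most $2C$, and now $|g_1|+C\le|g_2|$.

Apply Proposition 2.1 to $g_1$ to obtain $w$, and put $u=\sigma^\epsilon(\bar w,g_2)$. Then $u\in R$ by (b), and $u\hat c^{\,n}\notin R$ by (a). We may take $r_n=3C+1$. $\square$

### 5.2. Detecting $R$ by word length

Put $L=2\ell+2$, and set $T_j=T$ for $\ell<j<L$. From now on the indices of the $T_j$ are read modulo $L$. Let
$$G=\Gamma^{\mathbb Z/L}\rtimes\langle t\rangle,\qquad t^L=1,\qquad t\gamma^{(j)}t^{-1}=\gamma^{(j-1)},$$
where $\gamma^{(j)}$ is the copy of $\gamma\in\Gamma$ in coordinate $j$. Define
$$S=\{t,t^{-1}\}\cup\{\gamma^{(j)}:j\in\mathbb Z/L,\ \gamma\in T_j\},\qquad z=(\hat c,\dots,\hat c).$$
The set $S$ is finite and symmetric, and it generates $G$ because $T_{\ell+1}=T$. The nilpotent group $\Lambda^{2L}$ has finite index in $G$. The element $z$ is central and has infinite order.

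For $f\in\Gamma^{\mathbb Z/L}$, put $\|f\|=\sum_j|f(j)|_T$.

**Lemma 5.2.** *For every $f\in\Gamma^{\mathbb Z/L}$,*
$$|ft^{\ell+1}|_S=\|f\|+\ell+1\qquad\text{and}\qquad|ft^\ell|_S\ge\|f\|+\ell.$$
*Equality holds in the second relation if and only if $f(0)\in R$.*

*Proof.* Let $k\in\{\ell,\ell+1\}$. Since $k\le L/2$, a word for $ft^k$ has at least $k$ letters $t^{\pm1}$. Each other letter multiplies a single coordinate by an element of $T$, so there are at least $\|f\|$ other letters. Thus $|ft^k|_S\ge\|f\|+k$.

Consider words with exactly $k$ letters $t$ and no letter $t^{-1}$. We have $t^e\gamma^{(j+e)}=\gamma^{(j)}t^e$. So after $e$ letters $t$, the letters acting on coordinate $j$ multiply it on the right by the elements of $T_{j+e}$. Consequently, coordinate $j$ is spelled by a word in
$$T_j^*T_{j+1}^*\cdots T_{j+k}^*.\tag{5}$$
Conversely, any choice of one word in (5) for each $j$ can be merged into such an $S$-word, since different coordinates commute.

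If $k=\ell+1$, every interval $\{j,\dots,j+k\}$ contains a residue outside $\{0,\dots,\ell\}$. The language (5) is then all of $T^*$, so each $f(j)$ can be spelled geodesically. This proves the first formula.

If $k=\ell$, the same holds for every $j\ne0$. So $f(0)\in R$ implies $|ft^\ell|_S=\|f\|+\ell$.

Conversely, suppose $ft^\ell$ has a word of length $\|f\|+\ell$. This word has exactly $\ell$ letters $t^{\pm1}$, and they all equal $t$ because $L>2\ell$. It also spells every coordinate geodesically. By (5) with $j=0$, we get $f(0)\in R$. $\square$

### 5.3. Proof of Theorem A

For a function $\varphi$ on $G$, put
$$\Delta\varphi(y)=\varphi(yt^{\ell+1})-\varphi(yt^\ell).$$
If $x^{-1}y=f\in\Gamma^{\mathbb Z/L}$, then Lemma 5.2 gives
$$\Delta h_x(y)=1\ \text{ if }f(0)\in R,\qquad \Delta h_x(y)\le0\ \text{ if }f(0)\notin R.\tag{6}$$

Let $h=\lim_m h_{x_m}$ be any horofunction, and let $n\ge1$. Write $x_m^{-1}=f_mt^{k_m}$ with $0\le k_m<L$. By Lemma 5.1, there are $\gamma_m\in\Gamma$ with $|\gamma_m|_T\le r_n$ and
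$$f_m(0)\gamma_m\in R,\qquad f_m(0)\gamma_m\hat c^{\,n}\notin R.$$
After passing to a subsequence, $k_m=k$ and $\gamma_m=\gamma$ are constant. Put $y=t^{-k}\gamma^{(0)}$. Since $z$ is central,
$$x_m^{-1}y=f_m\gamma^{(0)},\qquad x_m^{-1}z^ny=f_m\gamma^{(0)}z^n.$$
Applying (6) and letting $m\to\infty$, we obtain
$$\Delta h(y)=1,\qquad\Delta h(z^ny)\le0.$$
But $\Delta(z^{-n}.h)(y)=\Delta h(z^ny)$. Therefore $z^{-n}.h\ne h$. As $h$ and $n$ were arbitrary, $\langle z\rangle$ acts freely on $\partial(G,S)$. $\blacksquare$

## 6. Proof of Theorem B

A finite orbit implies virtual indicability, as recalled in the introduction. For the converse, we combine an invariant polytope, as in [BRY, Section 4], with Walsh's idea of attaching a Busemann point to a facet [Wal].

Let $G$ now be any finitely generated virtually indicable group of subexponential growth. Choose a finite-index normal subgroup $H$ with $W=H^{\mathrm{ab}}\otimes\mathbb R\ne0$, and let $\xi:H\to W$ be the natural map. Conjugation gives an action of $G/H$ on $W$ that preserves the lattice $\xi(H)$.

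Rosset [Ros] proved that, in a finitely generated group of subexponential growth, every normal subgroup with solvable quotient is finitely generated. So $\ker\xi$ has a finite generating set $F$.

**Extending $\xi$.** Choose representatives $r$ of the right cosets of $H$, and put $\theta(ar)=\xi(a)$ for $a\in H$. Define
$$\tilde\xi(g)=\frac1{[G:H]}\sum_{Hx}\bigl(\theta(gx)-g\cdot\theta(x)\bigr).$$
Each summand depends only on the coset $Hx$, because $\theta(ax)=\xi(a)+\theta(x)$ for $a\in H$. The formula gives $\tilde\xi|_H=\xi$ and
$$\tilde\xi(gg')=\tilde\xi(g)+g\cdot\tilde\xi(g').\tag{7}$$

**The generating set.** Let $S_0$ be a finite symmetric generating set of $G$. Take the convex hull of the $G$-orbits of a basis of $\xi(H)$ and their negatives. Dilate it by a large integer to obtain a symmetric $G$-invariant polytope $\Pi$ containing $\tilde\xi(S_0)$. Its vertices lie in $\xi(H)$.

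Choose a facet of $\Pi$ and a linear functional $\phi$ with $\phi\le1$ on $\Pi$ and $\phi=1$ on that facet. Lift the vertices of the facet to $u_1,\dots,u_m\in H$, and put
$$E=\{u_1,\dots,u_m\}\cup u_1F,\qquad S=S_0\cup E\cup E^{-1}.$$
The subgroup $\langle E\rangle$ contains $\ker\xi$, and its image spans $W$. So it has finite index in $G$.

Since $\tilde\xi(S)\subseteq\Pi$, identity (7) gives $\phi(\tilde\xi(g))\le|g|_S$ for all $g$. On the other hand, $\phi\circ\xi$ equals $k$ on any product of $k$ elements of $E$. Hence every word in $E^*$ is geodesic.

**The fixed point.** Let $\mathcal M$ be the monoid generated by $E$. For $x,y\in\mathcal M$ we have $|xy|=|x|+|y|$, so the triangle inequality gives $h_{xy}\le h_x$.

Also $x\mathcal M\cap y\mathcal M\ne\varnothing$. Otherwise, cancelling common prefixes shows that the $2^k$ words of length $k$ in $x,y$ represent distinct elements, which contradicts subexponential growth.

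Enumerating $\mathcal M$, we can therefore choose a sequence $x_k\in\mathcal M$, with $x_{k+1}\in x_kE\mathcal M$, that eventually lies in $y\mathcal M$ for every $y\in\mathcal M$. It lies on a geodesic ray, and its Busemann point is
$$h=\lim_kh_{x_k}=\inf_{x\in\mathcal M}h_x.$$

Let $u\in E$ and $y\in\mathcal M$. Choose $y'\in\mathcal M$ with $uy'\in y\mathcal M$. Eventually $x_k\in y'\mathcal M$, and then $ux_k\in y\mathcal M$. Hence $h_{ux_k}$ converges to the same infimum, that is, $u.h=h$. Thus the finite-index subgroup $\langle E\rangle$ fixes $h$, and the orbit of $h$ is finite. $\blacksquare$
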